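\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}{{\rm\bf Remark}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\tHH}{\widehat{\HH}{}}
\newcommand{\tH}{\widehat H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\ee}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}
\title{BV-differential on Hochschild cohomology of self-injective algebras of finite representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
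By a theorem of Volkov, the Hochschild cohomology of a Frobenius algebra is a BV-algebra if the order of the Nakayama automorphism is finite and invertible in the ground field. We determine exactly when this hypothesis can be dropped for self-injective algebras of finite representation type over an algebraically closed field. A BV-differential exists in all cases except for the types $(D_m,1,2)$ with $m$ even in characteristic $2$, and the types $(D_4,s,3)$ with $s=1$ or $3\mid s$ in characteristic $3$. In these cases it does not exist.
\end{abstract}

\section{Introduction}

Let $R$ be a Frobenius algebra with Nakayama automorphism $\nu$ over an algebraically closed field of characteristic $p$. If $R$ is symmetric, then the Gerstenhaber bracket of $\HH^*(R)$ comes from a BV-differential \cite{Tr}. Volkov \cite{V} constructed a BV-differential on the cohomology of $\nu$-invariant cochains, and hence on $\HH^*(R)$ when $\nu$ has finite order not divisible by $p$. Lambre, Zhou and Zimmermann \cite{LZZ} obtained one for every semisimple $\nu$ and asked whether semisimplicity is needed.

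For nonsemisimple $\nu$, positive answers have come from explicit calculations. Volkov \cite{V} treated one family of tree class $D$. Recently Bian, Itagaki, Kou, Lyu and Zhou \cite{BIKLZ} treated the self-injective Nakayama algebras. Both families have finite representation type. A negative result for an algebra of infinite type is given in \cite{HL}; we do not use it.

Here we settle the question for all connected self-injective algebras of finite representation type. The answer (Theorem \ref{main}) is stated in terms of Asashiba's types \cite{A}:
\begin{quote}\it
$\HH^*(R)$ has a BV-differential if and only if neither of the following holds: $p=2$ and $R$ has type $(D_m,1,2)$ with $m$ even; $p=3$ and $R$ has type $(D_4,s,3)$ with $s=1$ or $3\mid s$.
\end{quote}
Thus in finite type no hypothesis on $\nu$ is needed if $p\ne2,3$, or if the tree class is $A$ or $E$. We do not attempt a classification in infinite type.

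Section 3 contains an existence theorem and an obstruction, both valid in any representation type. In Section 4 we study $\HH^*(R)$ through a covering of $R$, without constructing minimal bimodule resolutions. The classification is proved in Section 5.

\section{Basic definitions and constructions}

The field $k$ is algebraically closed of characteristic $p$, the algebra $R$ is connected and finite-dimensional, and $D=\Hom_k(-,k)$. Modules are left modules, and paths are composed from left to right. The bimodule $R_\si$ is $R$ with the right action twisted by an automorphism $\si$. The symbol $\one_{d|w}$ means $1$ if $d\mid w$ and $0$ otherwise.

We use the Gerstenhaber bracket in the form $\{a,b\}=-(-1)^{(|a|-1)|b|}[a,b]$. It is graded symmetric and is a graded derivation in each argument. A \emph{generator} of the bracket is an operator $\Delta$ of degree $-1$ such that
\begin{equation}\label{BV}
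\{a,b\}=\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b).
\end{equation}
A \emph{BV-differential} is a generator with $\Delta^2=0$.

\begin{theorem}[{\cite[Theorem 2 and Corollary 3]{V}}]\label{Volkov}
If $R$ is Frobenius and $\nu$ has finite order not divisible by $p$, then $\HH^*(R)$ has a BV-differential.
\end{theorem}

We also need the twisted Tamarkin--Tsygan calculus. We state it in dual form, with signs normalized to agree with \eqref{BV}.

\begin{theorem}[{\cite{KK}, \cite[Section 2]{LZZ}}]\label{calculus}
Let $\si$ be a diagonalizable automorphism of $R$, and consider the $\HH^*(R)$-module $M=\HH^*(R,D(R_\si))=D\HH_*(R,R_\si)$. Then $\si$ acts trivially on $M$. The transpose $B:M^n\to M^{n-1}$ of the twisted Connes operator satisfies $B^2=0$, and for $\si$-invariant $a,b\in\HH^*(R)$ the graded commutator $[[B,a],b]$ is multiplication by $\{a,b\}$.
\end{theorem}

For Frobenius $R$, let $\tHH^n(R)=\underline{\Hom}_{R^e}(R,R[n])$, where $[1]=\Omega^{-1}$ is the shift of the stable category of bimodules. The map $\HH^n(R)\to\tHH^n(R)$ is bijective for $n>0$ and surjective for $n=0$.

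If $R$ is $\Z$-graded, a cochain has \emph{weight} $j$ if it raises degrees by $j$. We write weights as subscripts. Let $\ee\in\HH^1(R)_0$ be the class of the derivation that multiplies $R_i$ by $-i$. Then
\begin{equation}\label{Euler}
\{\ee,a\}=ja\qquad(a\in\HH^*(R)_j).
\end{equation}

\section{An existence theorem and an obstruction}

In Lemma \ref{zero} and Theorem \ref{syzygy}, $R=R_0\oplus\dots\oplus R_N$ is a graded Frobenius algebra, $N\ge1$, and the form pairs $R_i$ with $R_{N-i}$.

\begin{lemma}\label{zero}
The space $\tHH^{-1}(R)$ and the kernel of $\HH^0(R)\to\tHH^0(R)$ lie in weights $\ge N$.
\end{lemma}
\begin{proof}
The space $\Hom_{R^e}(R,R\otimes R)\simeq\Hom_R(DR,R)$ lies in weights $\ge N$, because $DR$ is generated in degree $-N$. The kernel in question is the image of this space under multiplication $R\otimes R\to R$. The space $\tHH^{-1}(R)$ is a quotient of its subspace $\Hom_{R^e}(R,\Omega R)$.
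\end{proof}

In the next theorem $\nu$ is required to be semisimple only up to a syzygy. The method of transporting the Connes operator along a fundamental class is that of \cite{ES,KK,LZZ,Me}. For stable cohomology of periodic Calabi--Yau Frobenius algebras see \cite{ES}.

\begin{theorem}\label{syzygy}
Let $\si$ be a diagonalizable graded automorphism and $d\ge2$. Suppose that a homogeneous class $\omega\in\HH^d(R,D(R_\si))$ is a stable isomorphism $R\to D(R_\si)[d]$. Then the formula
$$\Delta(a)\,\omega=B(a\omega)$$
defines weight preserving maps $\Delta:\tHH^n(R)\to\tHH^{n-1}(R)$ for $n\ge0$. Every element of $\tHH^{\ge0}(R)$ comes from a $\si$-invariant class, \eqref{BV} holds in $\tHH^*(R)$ for such classes, and $\Delta^2=0$ in positive degrees. If $Z(R)_N=0$, then $\Delta$ is a BV-differential on $\HH^*(R)$.
\end{theorem}
\begin{proof}
Multiplication by $\omega$ is a bijection $\tHH^n(R)\to M^{n+d}$ for $n\ge-1$. So $\Delta$ is well defined, and it preserves weights because $B$ does. As $\si$ acts trivially on $M$, it acts trivially on $\tHH^{\ge0}(R)$. Since $\si$ is diagonalizable, invariant classes lift to invariant classes.

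By Lemma \ref{zero} we have $\Delta(1)=0$, that is, $B\omega=0$. Applying $[[B,a],b]=\{a,b\}$ to $\omega$ now gives \eqref{BV}, and $B^2=0$ gives $\Delta^2=0$. If $Z(R)_N=0$, then Lemma \ref{zero} shows that $\HH^0(R)=\tHH^0(R)$ and that $\Delta$ vanishes on this space.
\end{proof}

Now let $R$ be any $\Z$-graded algebra. Call $j\in\Z$ \emph{singular} if some $a\in\HH^n(R)_j$ satisfies $\ee a=0$ and $a\notin\ee\HH^*(R)$.

\begin{lemma}\label{obstruction}
If the bracket of $\HH^*(R)$ has a generator, then all singular weights have the same image in $k$.
\end{lemma}
\begin{proof}
For $a$ as above, \eqref{BV} and \eqref{Euler} give $(j+\Delta\ee)a=\ee\Delta(a)$. Hence $j+\Delta\ee$ is not invertible in the local algebra $Z(R)$. This determines $j$ in $k$.
\end{proof}

\section{On self-injective algebras of finite representation type}

Let $R$ be self-injective of finite representation type and not simple. Its stable Auslander--Reiten quiver is $\Z\Sigma/\langle\tau^{-f(h-1)}\rho\rangle$. Here $\Sigma$ is a Dynkin graph with Coxeter number $h$, and $\rho$ is an automorphism of $\Sigma$ of order $t$ that fixes a vertex. The triple $(\Sigma,f,t)$ is the \emph{type} of $R$.

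By \cite{A}, a nonstandard $R$ is derived equivalent to a symmetric algebra, and a standard $R$ is derived equivalent to the orbit algebra $\C/\langle\ph\rangle$ of the same type in the list below. In this list $\C$ is the repetitive category of an algebra $\Lambda$ derived equivalent to a path algebra of type $\Sigma$. It consists of copies of $\Lambda$ at all \emph{levels} $i\in\Z$, with $D\Lambda$ as the morphisms from level $i$ to level $i+1$. Its Nakayama automorphism $\nu$ raises the level by one.
\begin{itemize}
\item[(I)] Types $(\Sigma,s,t)$ with $s\in\mathbb N$. Here $\Lambda=kQ$ for any $\rho$-invariant orientation $Q$ of $\Sigma$, and $\ph=\nu^s\rho$.
\item[(II)] Types $(A_m,s/m,1)$ and $(D_{3m},s/3,1)$. Here $\C$ is the covering, with group $\langle\psi\rangle\simeq\Z$, of the standard symmetric algebra with $s=1$. We have $\ph=\psi^s$ and $\nu=\psi^q$, where $q=m$ and $q=3$ respectively.
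\end{itemize}
In both cases $\C$ and its Frobenius form are defined over $\Z$, and the abelian group $\Gamma=\langle\nu,\ph\rangle$ permutes a basis of $\C$.

The Gerstenhaber algebra $\HH^*(R)$ is a derived invariant \cite{K}. In view of Theorem \ref{Volkov}, \emph{we assume until Theorem \ref{main} that $R=\C/\langle\ph\rangle$ and that $p$ divides the order of $\nu$ on $R$}. This order is $st$ in case (I) and $s/\gcd(q,s)$ in case (II). Under this assumption $\nu$ fixes a vertex of $R$ only in case (I) with $s=1$ and $t=p$. We call this the \emph{fixed vertex case}.

The stable category $\D$ of finite-dimensional $\C$-modules is equivalent to $D^b(\Lambda)$, and its indecomposable objects form the mesh category of $\Z\Sigma$ \cite{H}. Let $S$ be its Serre functor. On $\Z\Sigma$ we have
$$S=\tau[1],\qquad\nu=\tau[2],\qquad[2]=\tau^{-h}.$$
Moreover $[1]=\tau^{-h/2}$ for $A_1$, $E_7$, $E_8$ and $D_m$ with $m$ even. For $E_6$, and for $A_m$ and $D_m$ with $m>1$ odd, we have $[1]=\tau^{-h/2}\varrho$, where $\varrho$ is the involution of $\Sigma$.

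The Auslander--Reiten quiver of $\C$ has a \emph{height} function that increases by one along arrows. An automorphism $g$ of $\Z\Sigma$ adds a constant $\ell(g)$ to the height. Thus $\ell(\tau)=-2$, $\ell([1])=h$ and $\ell(S)=h-2$. The heights of the projective modules give $R$ a grading as in Lemma \ref{zero}, with $N=2h-2$. For this grading $Z(R)_N=0$ except in the fixed vertex case.

The covering gives a second grading of $R$, for which graded $R$-modules are $\C$-modules. We use it to define $\ee$ and the weight spaces $H^n_j$ of $H=\HH^*(R)$ and $\tH^n_j$ of $\tH=\tHH^*(R)$. The two gradings have the same weight spaces: weight $j$ for the second is weight $j\ell(\ph)$ for the first.

For $\gamma\in\Gamma$ let $\C_\gamma(x,y)=\C(x,\gamma y)$. Put
$$K^n(\gamma)=\HH^n(\C,\C_\gamma),\qquad K^n_j=K^n(\ph^j),\qquad L_n(\gamma)=\HH_n(\C,\C_\gamma).$$
The group $\Gamma$ acts on these spaces, and the Frobenius form gives an equivariant isomorphism $K^n(\gamma)\simeq DL_n(\nu\gamma^{-1})$. The sequence in the next lemma is a case of the Cartan--Leray spectral sequence \cite{CR}.

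\begin{lemma}\label{cover}
There are exact sequences
$$K^{n-1}_j\xrightarrow{\ph-1}K^{n-1}_j\xrightarrow{\ \partial\ }H^n_j\xrightarrow{\ \iota\ }K^n_j\xrightarrow{\ph-1}K^n_j,$$
and $\partial\iota(a)=\pm\ee a$. In particular $\ee^2=0$, and $j$ is singular if $\Ker(\ph-1)\cap\im(\ph-1)\ne0$ in some $K^n_j$.
\end{lemma}
\begin{proof}
The cochains of $\C$ form a product indexed by sequences of objects, which $\ph$ permutes freely. So $\ph-\lambda$ is surjective on cochains for every invertible scalar $\lambda$. For $\lambda=1$ its kernel is the weight $j$ part of the cochain complex of $R$ relative to the vertices. This gives the sequence.

Let $c$ be the $0$-cochain equal to $i$ on the $i$-th translate of a fundamental domain. For an invariant cocycle $a$ we have $(\ph-1)(c\smile a)=-a$, and the coboundary of $c\smile a$ is $\pm\ee\smile a$. So $\partial\iota(a)=\pm\ee a$. The last assertions follow from exactness.
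\end{proof}

In case (I), let $\Phi$ and $\Phi_0$ be the Coxeter matrices of $Q$ and of its $\rho$-fixed subquiver. The \emph{supertrace} of an operator on a complex is the alternating sum of its traces. The following count is a variant of one due to Igusa \cite{I}.

\begin{lemma}\label{trace}
Let $\gamma\in\Gamma$ and $\ell(\gamma)>0$. Then $L_*(\gamma)$ is computed, over any ground ring, by a bounded complex $P(\gamma)$ of free abelian groups of finite rank with an action of $\Gamma/\langle\gamma\rangle$. In case (I) the supertrace of $\beta\in\Gamma$ on $P(\gamma)$ is
$$
\begin{cases}
-\tr(\Phi^e\rho^i),&\text{if }\langle\beta,\gamma\rangle=\langle\nu^e\rho^i\rangle,\ e>0,\\
-\tr\Phi_0^e,&\text{if }\langle\beta,\gamma\rangle=\langle\nu^e,\rho\rangle,\ e>0.
\end{cases}
$$
\end{lemma}
\begin{proof}
Let $J$ be the radical of $\C$ and $V_n=\bigoplus J(x_0,x_1)\otimes\dots\otimes J(x_n,\gamma x_0)$. Let $\mathsf t$ move the last factor to the front, apply $\gamma^{-1}$ to it, and multiply by $(-1)^n$. As for augmented algebras \cite[Section 1.4]{Lo}, the normalized Hochschild complex is the cone of $1-\mathsf t:(V,b')\to(V,b)$. Up to signs $\mathsf t$ permutes a basis freely, so $1-\mathsf t$ is injective. Let $P(\gamma)$ be its cokernel. A basis of $P_n(\gamma)$ is given, up to signs, by the $\gamma$-invariant two-sided infinite chains of composable basis elements of $J$ with $n+1$ terms per period. Heights increase along a chain, so there are finitely many chains. Also $\gamma=\mathsf t^{-n-1}$ acts trivially.

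Only $\langle\beta,\gamma\rangle$-invariant chains contribute to the supertrace of $\beta$. Suppose that $\gamma=\eta^w$ and $\beta=\eta^d$, where $w>0$ and $\gcd(w,d)=1$. A chain with $l$ terms per $\eta$-period has degree $lw-1$, and $\beta$ rotates it by $ld$ places. So it contributes $(-1)^{(lw-1)(ld+1)}=(-1)^{l-1}$. Hence the supertrace is the Euler characteristic of $P(\eta)$.

Let $\eta=\nu^e\rho^i$, and let $C$ be the Cartan matrix of $Q$, so that $\Phi=-C^{-1}C^T$. Each chain has exactly one term $(x,-1)\to(y,0)$ going from level $-1$ to level $0$, and there are $C^T_{xy}$ choices for it. The rest of the period goes from $(y,0)$ to $(\rho^ix,e-1)$. Its signed count is the corresponding entry of the coefficient of $z^{e-1}$ in $(C+zC^T)^{-1}$. This coefficient is $\Phi^{e-1}C^{-1}$, and summing over $x,y$ gives the first formula.

In the second case the contributing chains lie in the repetitive category of the fixed subquiver, to which the first formula applies.
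\end{proof}

We will use three consequences of this lemma.
\begin{itemize}
\item[(T1)] For $j\le0$ the automorphism $\ph$ generates $\Gamma/\langle\nu\ph^{-j}\rangle$. So every element of $\Gamma$ acts on $K^*_j$ as a power of $\ph$.
\item[(T2)] In case (I), the supertrace of $\ph$ on $K^*_j$ is $1$ for $j\le0$. Indeed, the Coxeter matrix of a tree has trace $-1$.
\item[(T3)] For a subgroup of $\Gamma/\langle\gamma\rangle$ of order prime to $p$, the Euler characteristic of its invariants in $L_*(\gamma)$ is the average of its supertraces on $P(\gamma)$.
\end{itemize}

For any orientation $Q$ of $\Sigma$, choose a two-sided tilting complex $T=\bigoplus T_i$ of $\Lambda$-$kQ$-bimodules. The $T_i$ form a slice of shape $Q$ in $\D$. For an autoequivalence $g$ of $\D$ consider the map
$$
\pi_g:\bigoplus_i\Hom_\D(T_i,gT_i)\to\bigoplus_{\alpha:i\to i'}\Hom_\D(T_i,gT_{i'}),\qquad
(c_i)\mapsto(c_{i'}\circ\alpha-g(\alpha)\circ c_i),
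$$
and put $\kappa(g)=\dim\Ker\pi_g+\dim\Coker\pi_{g[-1]}$. As $Q$ is a tree, rescaling the maps $g(\alpha)$ does not change these dimensions. So $\kappa(g)$ depends only on the action of $g$ on $\Z\Sigma$.

Every automorphism $g$ of $\Z\Sigma$ is a product of powers of $\tau$, $[1]$ and graph automorphisms, so it is induced by a two-sided tilting complex $X_g$ over $kQ$. The standard bimodule resolution of $kQ$ gives $\kappa(g)=\dim\Hom_{D^b((kQ)^e)}(kQ,X_g)$. This number is derived invariant, so $\kappa$ does not depend on $Q$. Serre duality over $(kQ)^e$ gives
\begin{equation}\label{duality}
\kappa(g)=\kappa(S^2g^{-1}).
\end{equation}

\begin{lemma}\label{compare}
If $\gamma\in\Gamma$ and $\ell(\gamma)\ll0$, then for all $n$ there is an exact sequence
$$0\to\Coker\pi_{\gamma[n-1]}\to K^n(\gamma)\to\Ker\pi_{\gamma[n]}\to0,$$
whose surjection evaluates a class on the objects $T_i$. Thus $\dim K^n(\gamma)=\kappa(\gamma[n])$. In case (I), with $T=\Lambda$, the sequence is $\rho$-equivariant.
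\end{lemma}
\begin{proof}
For bounded complexes $X,Y$ of finite-dimensional $\C$-modules we have
\begin{equation}\label{ext}
\HH^n(\C,\Hom_k(X,Y)_\gamma)=\Hom_{D^b(\C)}(X,\gamma Y[n]).
\end{equation}
Let $\C^{(l)}$ be the quotient bimodule of $\C$ supported on the levels $-l,\dots,l$. The kernel of $\C^{(l)}\to\C^{(l-1)}$ is the direct sum of two bimodules: the morphisms ending at level $l$, and those starting at level $-l$. These are $\C\otimes_\Lambda\Lambda$ and $\Lambda\otimes_\Lambda\C$ for the respective copies of $\Lambda$. A finite projective bimodule resolution of $\Lambda$ gives each of them a finite left resolution by sums of bimodules $\Hom_k(X,Y)$, where $X,Y$ are modules and one of them is projective-injective. By \eqref{ext} and dimension shifting, the kernel twisted by $\gamma$ has no cohomology in positive degrees.

The cochain complex of $\C_\gamma$ is the inverse limit of the surjective system of cochain complexes of the $\C^{(l)}_\gamma$. The transition maps are bijective on $\HH^{>0}$ and surjective on $\HH^0$. Hence $K^n(\gamma)\simeq\HH^n(\C,\Lambda_\gamma)$ for $n>0$, where $\Lambda=\C^{(0)}$.

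Since $\Lambda\simeq{\rm R}\!\Hom_{kQ}(T,T)$, the standard resolution of $kQ$ gives a triangle of bimodules
$$\Lambda\to\bigoplus_i\Hom_k(T_i,T_i)\to\bigoplus_{i\to i'}\Hom_k(T_i,T_{i'})\to\Lambda[1].$$
Take its long exact sequence and apply \eqref{ext}. For $n$ above a bound independent of $\gamma$, the groups in \eqref{ext} are the morphism groups of $\D$, and we get the required sequence. For $n$ below this bound and $\ell(\gamma)\ll0$, all three terms vanish by comparison of heights. For $T=\Lambda$ in case (I), every step commutes with $\rho$.
\end{proof}

\begin{lemma}\label{kappa}
{\rm a)} We have $\kappa(g)=0$ unless $0\le\ell(g)\le2h-4$. Also $\kappa(1)=1$ and $\kappa([1])=0$. If $\ell(g)=0$, then $\kappa(Sg)$ is the number of vertices of $\Sigma$ fixed by $g$.

{\rm b)} Let $\xi=\tau^{-1}$ for $\Sigma=A_m$, $m\ge2$, and let $\xi=\tau^{-1}\varrho$ for $\Sigma=D_m$, where $\varrho$ is an involution of $D_m$. Then $W=\langle\xi,[1]\rangle$ contains $\tau$, and $\langle\xi\rangle$ has index two in $W$. If $g\in W$ differs from $S$ and $\xi^{-1}[1]$, then $\kappa(g)\le1$, and $\kappa(g)=0$ unless $g\in\langle\xi\rangle$.

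{\rm c)} Let $\Sigma$ be $E_6$ or $E_8$, or let $\Sigma=E_7$ and $g\in\langle\tau^3\rangle$. Then $\kappa(g[n])\ne0$ for at most one $n$.
\end{lemma}
\begin{proof}
a) A nonzero morphism between indecomposable objects of $\D$ raises the height by a number between $0$ and $h-2$. So $\kappa(g)=\dim\Ker\pi_g$ for $\ell(g)\le h-2$, and $\kappa(g)=0$ for $\ell(g)<0$. The upper bound follows from \eqref{duality}. The values at $1$ and $[1]$ are $\dim\HH^0(kQ)$ and $\dim\HH^1(kQ)$. If $\ell(g)=0$, then the target of $\pi_{Sg}$ is zero, and its source is dual to $\bigoplus_i\Hom(gT_i,T_i)$.

Before proving b) and c) we make two observations. Let $Y_i$ be the cone of $\bigoplus_{i'\to i}T_{i'}\to T_i$. If $c\in\Ker\pi_g$ vanishes at all predecessors of $i$, then $c_i$ factors through $Y_i$. Hence
\begin{equation}\label{bound}
\dim\Ker\pi_g\le\sum_i\dim\Hom(Y_i,gT_i).
\end{equation}
Next, number the vertices of an arm of $\Sigma$ by $1,2,\dots$, starting at its end. If the arm is oriented away from its end, the meshes give $Y_i=\tau^{1-i}T_1$. If it is oriented towards its end, they give $Y_i=\tau^{i-1}ST_1$. In the latter case the height of $gT_i$ exceeds that of $Y_i$ by $\ell(g)-(h-2)+i-1$, while their $\tau$-orbits are at distance at least $i-1$. So an arm oriented towards its end contributes nothing to \eqref{bound} when $\ell(g)<h-2$.

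b) The statements about $W$ follow from the description of $[1]$; for $A_m$ it is a glide reflection. By \eqref{duality} we may assume that $0\le\ell(g)\le h-2$.

For $A_m$ take $T_1\to\dots\to T_m$. The space $\Hom(Y_i,gT_i)$ is $k$ if $gT_i=\tau^{1-i}T_{i'}$ for some $i'$, and is zero otherwise. For $g\in\langle\tau\rangle$ this condition means $g=\tau^{1-i}$, which holds for at most one $i$. For other $g$ it forces $i'=m+1-i$ and $\ell(g)=h-2$, so $g=S$.

For $D_m$ the excluded elements are exactly those with $\ell(g)=h-2$. So let $\ell(g)=2e$ with $e<m-2$. Take $T_1\to\dots\to T_{m-2}\to T_{m-1},T_m$. The two short arms do not contribute to \eqref{bound}. For $i\le m-2$ we have $Y_i=\tau^{1-i}T_1$. In the mesh category $\Hom(T_1,\tau^{-l}T_i)$ is $k$ for $l=0,\,m-1-i$ and is zero otherwise. So only $i=e+1$ contributes, and $\kappa(g)\le1$. For the opposite orientation only the terms $\Hom(T_i,gT_i)$ with $i=m-1,m$ can contribute. They vanish in the mesh category when $g\notin\langle\xi\rangle$.

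c) By a) and b), the assertion holds in type $A$. The path algebras of types $E_6$ and $E_8$ are derived equivalent to $kA_2\otimes kA_3$ and $kA_2\otimes kA_4$ (see \cite{La}). For them every $g$ has the form $S^i[n]$ with $i\ge0$. The K\"unneth formula, applied to tensor powers of the dual bimodule, proves the assertion in these types.

For $E_7$ we have $[1]=\tau^{-9}$ and $S^2=\tau^{-16}$. By a) it suffices to show that $\kappa$ vanishes at $\tau^{-3}$ and $\tau^{-15}$, that is, at $\tau^{-3}$ and $\tau^{-1}$. Orient all arms towards their ends. Then $c\in\Ker\pi_{\tau^{-e}}$, $e=1,3$, is determined by its component $c_0$ at the branch vertex. This is an element of degree $e$ in the corner
$$U=k\langle x,y\rangle/(x^2,y^3,v^4),\qquad v=x+y,$$
of the preprojective algebra at that vertex. Up to signs, $x,y,v$ are the loops into the three arms.

Let $\mu$ be the path from the branch vertex to a vertex $i$ at distance $l$, and let $\mu^*$ be the reverse path. Then $c_0\mu=\mu c_i$, and $\pm\mu\mu^*$ is the $l$-th power of the loop of that arm. All paths from $i$ to the branch vertex lie in $\mu^*U$. Multiplying by $\mu^*$ gives
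$$c_0x\in xU,\qquad c_0y\in yU,\qquad c_0v\in vU,\qquad c_0v^2\in v^2U.$$
For $e=1$ the first two conditions give $c_0=0$.

For $e=3$ write $c_0=a_1xyx+a_2xy^2+a_3yxy+a_4y^2x$, and work in $U'=k\langle x,y\rangle/(x^2,y^3)$. There $v^4$ is the sum of all five words of degree four. The first two conditions give $a_3=a_1=0$. The space $vU'_3$ contains $v^4$ and is spanned by
$$yxyx,\quad yxy^2,\quad xyxy+y^2xy,\quad xy^2x.$$
So the third condition gives $a_4=0$, and then $c_0v^2=a_2xy^2xy$. The words $xyxyx$, $xyxy^2$, $xy^2xy$ form a basis of $U'_5/v^2U'_3$. Passing to $U$ adds only the relation $xv^4=0$, which says that their sum is zero. Hence $a_2=0$.
\end{proof}

Part b) of the next lemma is a graded form of periodicity; compare \cite{D}.

\begin{lemma}\label{invert}
{\rm a)} A stable morphism of graded $R$-bimodules, projective on each side, is invertible if it induces isomorphisms on a set of objects that generates $\D$.

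{\rm b)} Let $\gamma\in\Gamma$ and $d\gg0$, and suppose that $\gamma[d]$ acts trivially on $\Z\Sigma$. Then there is a homogeneous stable isomorphism $\omega:R\to R_{\gamma\theta}[d]$, where $\theta$ multiplies elements of height degree $i$ by $\mu^i$ for some root of unity $\mu$. If $p=2$, we can take $\theta=1$.
\end{lemma}
\begin{proof}
a) Let $Y$ be the cone. Then $Y\otimes_RX$ is projective for all graded modules $X$, in particular for the simple ones. For simple right and left modules $X'$ and $X$ we get ${\rm Tor}_1^{R^e}(Y,X\otimes X')={\rm Tor}_1^R(X',Y\otimes_RX)=0$. So $Y$ is a projective bimodule.

b) By Lemma \ref{compare}, $K^d(\gamma)$ is spanned by one class, which induces isomorphisms on all $T_i$. By Lemma \ref{trace}, $\ph$ acts on it by a scalar $\lambda\in\mathbb F_p^*$. As $\ph-\lambda$ is surjective on cochains, the class contains a cocycle with eigenvalue $\lambda$. Multiply its component on each sequence of objects by $\mu^i$, where $i$ is the height of the first object. For a suitable $\mu$ with $\mu^{\ell(\ph)}=\lambda^{\pm1}$ we get an invariant cocycle with twisted coefficients. It descends to $R$, and a) applies.
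\end{proof}

Take $\gamma$ to be a power of $\ph$. Then some power of $\omega$ lies in $H$ and has even degree. Let $u$ be the $p$-th power of that class. Then $u$ is invertible in $\tH$, has negative weight, and satisfies $\{u,-\}=0$. So $\tH=H[u^{-1}]$ is a Gerstenhaber algebra, and it can be computed in weights $j\ll0$. By Lemmas \ref{cover}, \ref{compare} and \ref{kappa},
\begin{equation}\label{range}
\tH^n_j\ne0\quad\Longrightarrow\quad0\le\ell(\ph^j[n])\le3h-4.
\end{equation}

\section{The existence of the BV-structure}

In the fixed vertex case $R=\Lambda\oplus R_1$ and $H^0=k\oplus H^0_1$. The socle element at a fixed vertex is central, so $H^0_1\ne0$, and hence $\ee\ne0$ by \eqref{Euler}. By \eqref{range} we have $H^1=H^1_0$, and this space has dimension at most $\kappa(1)+\kappa([1])=1$. Thus $H^1=k\ee$ and $\ee H^0_1=0$. In particular, \emph{the weight $1$ is singular in the fixed vertex case}.

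\begin{lemma}\label{descent}
Let $\Delta$ be a weight preserving BV-differential on $\tH$. In the fixed vertex case assume also that $\Delta\ee=-1$ and $\Delta(\tH^0_1)=0$. Then $H$ has a BV-differential.
\end{lemma}
\begin{proof}
Outside the fixed vertex case, Lemma \ref{zero} shows that $H=\tH^{\ge0}$ and $\Delta(H^0)=0$.

In the fixed vertex case put $\Delta'=0$ on $H^0$, $\Delta'\ee=-1$, and $\Delta'=\Delta$ on $H^{\ge2}$. The map $H\to\tH$ intertwines $\Delta'$ and $\Delta$, and it is injective on $k\oplus H^{>0}$. This proves $(\Delta')^2=0$, and it proves \eqref{BV} for $|a|+|b|\ge2$. The only nontrivial case left is $a=\ee$, $b\in H^0_1$. There both sides of \eqref{BV} equal $b$.
\end{proof}

Let $G$ be the group of automorphisms of $\Z\Sigma$ generated by $\ph$ and $[1]$, and let $o$ be the order of $\nu$ modulo $G$. Note that $\nu$, $S$ and $\tau$ agree modulo $[1]$. If $t=3$, then $o=3$.

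\begin{prop}\label{coprime}
Suppose that $p\nmid o$. If $p=2$, suppose also that the type is not $(D_m,1,2)$ with $m$ even. Then $H$ has a BV-differential.
\end{prop}
\begin{proof}
Let $\nu^e$ be the $p$-part of $\nu$ in the finite group $\Gamma/\langle\ph\rangle$. Then $\nu^e\in G$. So Lemma \ref{invert} applies to $\gamma=\nu^e\ph^{-c}$ for some large $c$ and $d$. We have $R_{\gamma\theta}\simeq D(R_\si)$ with $\si=\nu^{1-e}\theta^{-1}$. This is a product of two commuting diagonalizable automorphisms, so Theorem \ref{syzygy} gives an operator $\Delta$. By \eqref{range} we have $\Delta u=0$. Hence $\Delta$ commutes with $u$ and extends to a BV-differential on $\tH$.

It remains to check the two conditions of Lemma \ref{descent} in the fixed vertex case. Here $p=t=2$, and we take $e=1$ and $\si=1$. The graph is $E_6$, or $A_m$ or $D_m$ with $m$ odd. The group ${\rm Aut}(\Z\Sigma)/\langle[1]\rangle$ is cyclic of even order $h$. It is generated by $\nu=\ph^c$, and $\rho=\ph^{c-1}$ has order two in it. So $c$ is odd, and $w=c-1$ is congruent to $h/2$ modulo $h$.

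The class $\omega$ is a functional on $\HH_d(R)_c$. By the Cartan homotopy formula \cite[Section 4.1]{Lo}, the commutator $[B,\ee]$ is multiplication by the weight, up to sign. Hence $\Delta\ee=c=-1$ in $k$.

The condition $\Delta(\tH^0_1)=0$ says that the Connes operator $\HH_{d-1}(R)_w\to\HH_d(R)_w$ is zero. We have $\dim L_n(\ph^w)=\kappa(S\rho[n-d+1])$. So $L=L_{d-1}(\ph^w)$ is the only nonzero one among these spaces, and $\dim L$ is the number of fixed vertices of $\Sigma$. The homology version of Lemma \ref{cover} gives an exact sequence
$$0\to\HH_d(R)_w\to L\xrightarrow{\ph-1}L\to\HH_{d-1}(R)_w\to0.$$
The Connes operator lifts to the chains of $\C$ as a homotopy between $1$ and $\ph^w$; this is the twisted homotopy formula \cite[Section 2]{LZZ}. By the definition of the connecting map, the composite
$$L\to\HH_{d-1}(R)_w\to\HH_d(R)_w\to L$$
is therefore $\mathcal N=1+\ph+\dots+\ph^{w-1}$. We must show that $\mathcal N=0$.

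Write $w=2^lw'$ with $w'$ odd; here $l\ge1$. Since $(\ph-1)\mathcal N=0$, we may restrict to the generalized $1$-eigenspace $L'$ of $\ph$. Since $\mathcal N$ is divisible by $(\ph-1)^{2^l-1}$, it suffices to show that $\dim L'\le2^l-1$. For $A_m$ this holds because $\dim L=1$.

In general $L'$ is the fixed space of $\ph^{2^l}$. By (T3), $\dim L'$ is the absolute value of the average of $\tr\Phi^{e}$, where now $e=2^l\gcd(i,w')$ and $i$ runs through $\Z/w'$. The Coxeter polynomials of $D_m$ and $E_6$ are $(x+1)(x^{m-1}+1)$ and $(x^2+x+1)(x^4-x^2+1)$. As $2^l$ is the exact power of two dividing $h/2$, these traces are
$$1-(m-1)\one_{(m-1)|e}\qquad\text{and}\qquad1-3\cdot\one_{3|e}.$$
Their averages are $1-2^l$ and $0$, as required.
\end{proof}

In the next case the structure of $\tH$ is like the one found by calculation for a family of tree class $D$ in \cite[Theorem 3]{V}. The operator we use is a variant of the one in the final remark of that paper.

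\begin{prop}\label{divides}
If $p\mid o$ and $t\le2$, then $H$ has a BV-differential.
\end{prop}
\begin{proof}
We first show that there is $\delta\in\{0,1\}$ with the following properties for $j\ll0$.
\begin{itemize}
\item[(a)] The space $K^n_j$ is nonzero for at most one $n$.
\item[(b)] If $1$ is an eigenvalue of $\ph$ on $K^n_j$, then $\ph$ is semisimple on $K^n_j$ and $n+\delta j$ is even.
\item[(c)] If $p=t=2$, then $\delta=1$, and the space in (b) has dimension one.
\end{itemize}

Let $\Sigma$ be $A_m$ or $D_m$. Since $o>1$, it is not $A_1$. We have $G\subset W$, where we choose $\varrho=\rho$ if $t=2$. The group $G$ contains neither $S$ nor $\xi^{-1}[1]$, since otherwise it would contain $\nu$. Let $\delta$ be the class of $\ph$ in $W/\langle\xi\rangle$. Then (a) and (b) follow from Lemma \ref{kappa}, and $\dim K^n_j\le1$. If $t=2$ and $\delta=0$, then $\Sigma=D_m$ and $\ph$ is an odd power of $\xi$, so $o$ is odd. This proves (c).

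Let $\Sigma$ have type $E$. Then $p\mid s$, and $p\in\{2,3\}$ for $E_6$, $p=3$ for $E_7$, $p\in\{3,5\}$ for $E_8$. Property (a) is Lemma \ref{kappa}\,c). Put $w=1-sj$, which is prime to $p$. The space $K^*_j$ is dual to $L_*(\nu^w\rho^j)$, and $\ph$ generates the group $\Gamma/\langle\nu^w\rho^j\rangle$ of order $tw$. Writing $(d)$ for $x^d-1$, the Coxeter polynomials of $E_6$, $E_7$, $E_8$ are
$$\frac{(2)(3)(12)}{(1)(4)(6)},\qquad\frac{(2)(3)(18)}{(1)(6)(9)},\qquad\frac{(2)(3)(5)(30)}{(1)(6)(10)(15)}.$$
For a polynomial $\prod(d)^{m_d}$ we have $\tr\Phi^e=\sum_{d|e}dm_d$.

Suppose that $p$ is odd. Then $\ph$ is semisimple, and (b) with $\delta=0$ will follow if the average in (T3) is nonnegative. For $t=1$ this average is
$$-\frac1w\sum_{i\in\Z/w}\tr\Phi^{\gcd(i,w)}=-\sum_{d|w}m_d.$$
Since $3\nmid w$ for $E_6$ and $E_7$, its values in the three types are
$$1-\one_{2|w}+\one_{4|w},\qquad1-\one_{2|w},\qquad(1-\one_{2|w})(1-\one_{3|w})(1-\one_{5|w}).$$
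All are nonnegative. For $t=2$ we have $\Sigma=E_6$, $\rho=-\Phi^6$ and $3\nmid w$, and the fixed subquiver is $A_2$. By Lemma \ref{trace}, the elements of even order have supertrace $1$. If $w$ is odd, the other elements form half of the group and have supertrace $\pm1$. If $w$ is even, they form at most a quarter and have supertrace at least $-3$. So the average is again nonnegative.

Suppose that $p=2$, so that $\Sigma=E_6$, and put $\delta=t-1$. The Euler characteristic of $K^*_j$ is $-\tr(\Phi^w\rho^j)$. If $3\nmid w$, it equals $(-1)^{\delta j}$, which gives (b) and (c). If $3\mid w$, it equals $\pm2$. Then, by (T2), $\ph$ is an element of ${\rm GL}_2(\mathbb F_2)$ of trace $1$, so $1$ is not an eigenvalue. This completes the proof of (a)--(c).

Let $E$ be the sum of the $\tH^n_j$ with $n+\delta j$ even. By Lemma \ref{cover}, $\tH=E\oplus\ee E$, and multiplication by $\ee$ is injective on $E$. On the components of $E$ we have $0\le\ell(\ph^j[n])\le2h-4$.

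We prove that $\{E,E\}=0$ by lifting to $\Z_{(p)}$. Let $\widetilde H$ be the Hochschild cohomology of the form of $R$ over $\Z_{(p)}$. If $p=t=2$, we regard this form as a superalgebra by means of its grading, and use Koszul signs. In either case $\widetilde H$ is a Gerstenhaber algebra whose operations reduce modulo $p$ to those of $H$. Lemma \ref{cover} holds for $\widetilde H$ with $\ph-\lambda$ in place of $\ph-1$. Here $\lambda=1$ in the ordinary case. In the super case $\lambda=(-1)^j$, because the Koszul sign twists the coefficients of a cochain of weight $j$ by the $j$-th power of the parity automorphism.

Let $j\ll0$. By (a) and Lemma \ref{trace}, the version of $K^*_j$ over $\Z_{(p)}$ is free of finite rank and lies in one degree $n$. We claim that the cokernel of $\ph-\lambda$ on it is free. If $p\ne t$, this holds because $\Gamma/\langle\nu\ph^{-j}\rangle$ has order prime to $p$: the order is $t(1-sj)$ in case (I) and $(q-sj)/\gcd(q,s)$ in case (II). If $p=t=2$, then either $\ph-\lambda$ is invertible, or the rank is one. In the latter case (b), (c) and the integral form of (T2) give $\ph=(-1)^n=\lambda$.

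Hence $\widetilde H_j$ is free of finite rank and $\widetilde H_j\otimes k=H_j$. By Nakayama's lemma, in these weights $\widetilde H=\widetilde E\oplus\ee\widetilde E$. Lift a high power of $u$ to a class $\tilde u$ of weight $j_0\ne0$. Multiplication by $\tilde u$ is injective in these weights, since it is so modulo $p$.

For homogeneous $a\in\widetilde E$, the class $\{\tilde u,a\}$ lies in a component of $\ee\widetilde E$ with $\ell\le h-4$. All nonzero components of $\ee\widetilde E$ have $\ell\ge h$, so $\{\tilde u,a\}=0$. For $a,b\in\widetilde E$ write $\{a,b\}=\ee y$ with $y\in\widetilde E$. The Jacobi identity gives
$$0=\{\tilde u,\ee y\}=\pm j_0\tilde uy.$$
So $y=0$. Reducing modulo $p$ and inverting $u$, we get $\{E,E\}=0$.

Finally, put $\Delta(a)=0$ and $\Delta(\ee a)=(j-1)a$ for $a\in E_j$. This operator has order at most two, so the right side of \eqref{BV} is a biderivation. It agrees with the bracket on pairs taken from $E$ and $\ee$. Thus $\Delta$ is a BV-differential on $\tH$. It sends $\ee$ to $-1$ and vanishes in weight $1$, so Lemma \ref{descent} applies.
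\end{proof}

\begin{prop}\label{triality}
Let $p=3$ and let the type be $(D_4,s,3)$. If $s>1$ and $3\nmid s$, then $H$ has a BV-differential. Otherwise its bracket has no generator.
\end{prop}
\begin{proof}
Take $T=\Lambda$, with arrows $T_0\to T_i$ for $i=1,2,3$. We have $S=\tau^{-2}$ and $\ph^j[n]=\tau^{-e}\rho^j$, where $e=3n+5sj$.

We will use the following observation twice. Let $j\ll0$, suppose that $K^*_j=K^n_j$ has dimension two, and suppose that $\rho$ acts on it nontrivially. By (T1), $\ph$ is a single Jordan block. By (T2), its eigenvalue is $(-1)^n/2=(-1)^{n+1}$. So $j$ is singular if $n$ is odd.

For $3\nmid j$, the map $\pi_{\rho^j}$ embeds $k$ into the regular representation of $\langle\rho\rangle$, and the source of $\pi_{\rho^j[1]}$ is zero. Thus $\kappa(\rho^j)=0$ and $\kappa(\rho^j[1])=2$. If $3\mid s$, take $j\ll0$ even and prime to $3$, and put $n=1-5sj/3$. Then $n$ is odd and $\ph^j[n]=\rho^j[1]$. By Lemma \ref{compare} the observation applies. So there are singular weights congruent to $1$ and to $2$ modulo $3$, and there is no generator by Lemma \ref{obstruction}.

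Now let $3\nmid s$. Then $\ph^j[n]=\zeta^e$, where $\zeta=\tau^{-1}\rho^{-s}$. The source and target of $\pi_\zeta$ have dimensions five and three. By \eqref{bound}, $\kappa(\zeta)\le\dim\Hom(T_0,\tau^{-1}T_0)=2$, so $\kappa(\zeta)=2$. Suppose that $c\in\Ker\pi_\zeta$ has $c_1=c_2=c_3=0$. Then $c_0$ is killed by the left almost split map out of $\zeta T_0$, so it factors through $S^{-1}\zeta T_0=\tau T_0$ and is zero. Therefore $(c_1,c_2,c_3)$ embeds $\Ker\pi_\zeta$ into the regular representation of $\langle\rho\rangle$. In particular $\rho$ acts nontrivially, and a nonzero invariant vector has $c_i\ne0$ for $i=1,2,3$.

By Lemma \ref{kappa} and \eqref{duality}, the numbers $\kappa(\zeta^e)$ are $1,2,1$ for $e=0,1,2$ and zero for all other $e$. By (T2) and the observation, $\ph$ has the single eigenvalue $(-1)^{n+e}$ on the corresponding space $K^n_j$. Lemma \ref{cover} now shows that $\tH^n_j$ has dimension one if $0\le e\le5$ and $n\equiv e\pmod2$, and is zero otherwise. Let $\tH_{(e)}$ be the sum of these spaces for a fixed $e$. By Lemma \ref{invert}\,a), the nonzero homogeneous elements of $F=\tH_{(0)}$ are invertible. So $\tH_{(e)}$ is free of rank one over $F$ for $0\le e\le5$.

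Choose a nonzero $x\in H^n_j$ with $e=1$ and $j\ll0$. Then $n$ is odd, $\ee x=0$, and $j$ is singular and prime to $3$. If $s=1$, then $j\equiv2\pmod3$, while $1$ is singular too. So there is no generator in this case.

Let $s>1$. Regard $x$ as a stable morphism $R\to R[n]$, omitting shifts of the grading. Since $x^2=0$, the morphism $x[n]$ factors through a morphism $f:Y\to R[2n]$, where $Y$ is the cone of $x$. For $i=1,2,3$ the induced map $T_i\to\zeta T_i$ is nonzero, and its cone is $\zeta^2T_i$. Indeed, up to an automorphism of $\Z D_4$ this triangle is the exact sequence
$$0\to(0;1,0,0)\to(1;1,0,1)\to(1;0,0,1)\to0$$
of indecomposable representations of $D_4$ with source at the branch vertex.

So $f$ induces a nonzero endomorphism of $\zeta^2T_i$, which is an isomorphism. It then induces isomorphisms on all $G$-translates of $T_1,T_2,T_3$. These fill the three outer $\tau$-orbits and hence generate $\D$. By Lemma \ref{invert}\,a), $f$ is invertible. It follows that the sequence $\tH\xrightarrow{x}\tH\xrightarrow{x}\tH$ is exact.

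Therefore $\ee=xz$ for a homogeneous $z\in\tH_{(2)}$. The bracket lowers $e$ by three, so $\{x,x\}=0$, and $F$ has zero bracket with $F$, $x$ and $z$. From $jx=\{\ee,x\}=\pm x\{x,z\}$ we see that $\{x,z\}$ is a unit of $F$. Then $\{x,xz^2\}=\pm2\{x,z\}\ee\ne0$, so $xz^2\ne0$. Consequently $\tH$ is the graded commutative algebra $F[x,z]/(x^2,z^3)$.

As $p=3$, this algebra has $F$-linear derivations $\partial_x$ and $\partial_z$. The operator
$$\Delta=\{x,z\}\,\partial_x\partial_z+\tfrac12\{z,z\}\,\partial_z^2$$
has order two and satisfies \eqref{BV} on algebra generators, hence everywhere. It preserves weights. Its square lowers $e$ by six, so it is zero. Lemma \ref{descent} completes the proof.
\end{proof}

\begin{prop}\label{even}
Let $p=2$ and let the type be $(D_m,1,2)$ with $m$ even. Then the bracket of $H$ has no generator.
\end{prop}
\begin{proof}
Choose an even $j\ll0$ with $j\equiv1\pmod{m-1}$. Since $[1]=\tau^{1-m}$, we have $\ph^j[n]=S$ on $\Z\Sigma$ for some $n$. By Lemma \ref{compare}, $K^n_j=\bigoplus_i\Hom(T_i,ST_i)$ is a sum of $m$ lines. The involution $\rho$ exchanges two of them and is the identity on the others.

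Thus $(\rho-1)K^n_j$ is a line. It is $\ph$-stable and defined over $\mathbb F_2$, so it lies in $\Ker(\ph-1)$. By (T1) it also lies in $\im(\ph-1)$. By Lemma \ref{cover} the even weight $j$ is singular. The weight $1$ is singular as well, and Lemma \ref{obstruction} applies.
\end{proof}

We now drop the standing assumptions of Section 4.

\begin{theorem}\label{main}
Let $R$ be a connected self-injective algebra of finite representation type over an algebraically closed field of characteristic $p$. Then $\HH^*(R)$ has a BV-differential, except in the following cases:
\begin{itemize}
\item[{\rm1)}] $p=2$ and $R$ has type $(D_m,1,2)$ with $m$ even;
\item[{\rm2)}] $p=3$ and $R$ has type $(D_4,s,3)$ with $s=1$ or $3\mid s$.
\end{itemize}
In these cases no operator of degree $-1$ on $\HH^*(R)$ satisfies \eqref{BV}.
\end{theorem}
\begin{proof}
Simple and nonstandard algebras are derived equivalent to symmetric ones, so Theorem \ref{Volkov} covers them. Nonstandard algebras have type $(D_{3m},1/3,1)$ \cite{A}, so they do not occur in 1) or 2).

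Otherwise we may assume that $R=\C/\langle\ph\rangle$. If $p$ does not divide the order of $\nu$, then we are not in case 1) or 2), and Theorem \ref{Volkov} applies again. The remaining cases are Propositions \ref{coprime}--\ref{even}.
\end{proof}

\begin{rema}
The exceptions include small algebras. Let $Q$ be $D_4$ with the bipartite orientation, let $p\in\{2,3\}$, and let $\rho$ be an automorphism of $Q$ of order $p$. Then $R=kQ\ltimes D(kQ)_\rho$ is a Frobenius algebra of dimension $14$, with radical cube zero and $\nu$ of order $p$. By Theorem \ref{main}, $\HH^*(R)$ has no BV-differential.
\end{rema}

\end{document}
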